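\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\mathsf{Aut}}
\def\Hom{\mathsf{Hom}}
\def\hom{\mathsf{hom}}
\def\emb{\mathsf{emb}}
\def\HI{\mathrm{HomInd}}
\def\GI{\mathrm{GI}}
\def\GA{\mathrm{GA}}
\def\MGA#1{\mathrm{Mod}_{#1}\hbox{-}\mathrm{GA}}
\def\Crit{\mathrm{Crit}}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\zZ{\mathbb Z}
\let\vf=\varphi
\let\wh=\widehat

\begin{document}

\title{Homomorphism Indistinguishability Modulo an Arbitrary Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are homomorphism indistinguishable modulo $m$ if they receive the same number of homomorphisms, modulo $m$, from every graph. For exact counts this relation is isomorphism, by a theorem of Lov\'asz. For prime $m$, Faben and Jerrum described it by a reduced form, obtained by repeatedly deleting the vertices moved by an automorphism of order $m$. Their reduction is not valid for composite moduli.

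We characterize the relation for every modulus and classify the complexity of deciding it. The homomorphism counts into an $n$-vertex graph have a unique expansion in a basis defined by Sylow $p$-subgroups. The coefficients modulo $p^k$ are a complete invariant for indistinguishability modulo $p^k$, and at most $(n+1)^{k-1}$ of them are nonzero. For every fixed $m$, we deduce that indistinguishability is polynomial time equivalent to deciding whether $m$ divides the order of the automorphism group of a graph. For prime $m$, so is testing the tractability criterion for counting graph homomorphisms modulo $m$. If $m$ is given in binary as part of the input, indistinguishability is $\#P$-hard, although it is a relaxation of isomorphism.
\end{abstract}

\section{Introduction}

\subparagraph*{Homomorphism indistinguishability.}
Let $\hom(F,X)$ be the number of homomorphisms from a graph $F$ to a graph $X$. Lov\'asz \cite{Lovasz67} proved that these numbers, taken over all $F$, determine $X$ up to isomorphism. Comparing them for two graphs is therefore the Graph Isomorphism problem, $\GI$. Restricting $F$ to a class of graphs gives relaxations of isomorphism, and many of them have independent descriptions. Bounded treewidth corresponds to counting logic with boundedly many variables \cite{Dvorak10}, and planarity corresponds to quantum isomorphism \cite{MR20}. Two questions arise for each such relaxation: which graphs does it identify, and how hard is it to decide? The answer to the second question varies widely. For instance, for the class of complete graphs the problem is $C_=P$-complete \cite{BCGR19}.

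\subparagraph*{Counting modulo an integer.}
Another way to relax the theorem of Lov\'asz is to keep all the graphs $F$ and reduce the counts modulo an integer $m\ge2$. We write $X\equiv_m Y$ if
\[
\hom(F,X)\equiv\hom(F,Y)\pmod m\qquad\text{for every graph $F$.}
\]
The problem of deciding this for given $X,Y$ is denoted by $\HI_m$. The relation is basic in modular counting, because it holds exactly when counting homomorphisms to $X$ modulo $m$ and counting homomorphisms to $Y$ modulo $m$ are the same problem.

The relation is governed by symmetries. A graph is \emph{$p$-rigid}, for a prime $p$, if it has no automorphism of order $p$. If $\pi$ is an automorphism of $X$ of order $p$, then the homomorphisms whose image contains a vertex moved by $\pi$ fall into orbits of size $p$. So $X$ is indistinguishable modulo $p$ from the subgraph induced by the fixed points of $\pi$. Repeating this step leads to a $p$-rigid graph $X^{*p}$, the \emph{reduced form} of $X$.

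\subparagraph*{Existing results.}
Faben and Jerrum \cite{FJ15} proved that $X^{*p}$ is unique up to isomorphism, and that $X\equiv_pY$ if and only if $X^{*p}\cong Y^{*p}$. Bulatov and Kazeminia \cite{BK22} showed that the reduced form decides the complexity of counting homomorphisms to a fixed graph $H$ modulo $p$. For loopless $H$, the problem is solvable in polynomial time if every component of $H^{*p}$ is a single vertex or a complete bipartite graph, and it is $\#_pP$-complete otherwise. We denote by $\Crit_p$ the problem of testing this criterion for a given $H$.

By the Chinese Remainder Theorem, reduced forms also describe $\equiv_m$ for squarefree $m$. They do not suffice for other moduli. Faben and Jerrum point out that their reduction fails for composite moduli, and G\"obel, Lagodzinski and Seidel \cite{GLS21} show that counting modulo a power of $p$ can be hard when counting modulo $p$ is easy. Lichter, Pago and Seppelt \cite{LPS24} give examples of graphs that are indistinguishable modulo an arbitrary integer. They also characterize indistinguishability modulo a prime over graphs of bounded treewidth. Polynomial time algorithms modulo a prime are known for various classes of bounded treewidth \cite{Seppelt24,KRSZ24}. Brinke, Dawar and Pago \cite{BDP26} determine the semirings over which homomorphism counts identify all weighted graphs, and $\zZ_m$ is not one of them. To our knowledge, there was no structural description of $\equiv_m$ when $m$ is not squarefree, and the complexity of $\HI_m$ had not been classified for any $m$.

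Our classification uses the problem $\MGA m$ of deciding whether $m$ divides $|\Aut(X)|$ for a given graph $X$. It was introduced by Arvind, Beigel and Lozano \cite{ABL00}. They showed that it lies between $\GI$ and the problem $\GA$ of deciding whether a graph has a nontrivial automorphism.

\subparagraph*{Our contribution.}
We answer both questions above for every modulus. It is enough to describe $\equiv_m$ for prime powers, so fix a prime $p$. A Sylow $p$-subgroup of $\Aut(G)$ acts on the homomorphisms from $F$ to $G$. Let $e_G(F)$ be the number of its \emph{regular} orbits, that is, orbits with trivial stabilizers.

\begin{theorem}\label{the:expansion}
Let $p$ be a prime. For every graph $X$ there are unique integers $b_G(X)$, indexed by the isomorphism types of graphs and almost all zero, such that
\[
\hom(F,X)=\sum_G b_G(X)\,e_G(F)\qquad\text{for every graph $F$.}
\]
They are nonnegative, and they vanish unless $G$ is an induced subgraph of $X$. Moreover, for every $k\ge1$ the following hold.
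\begin{itemize}
\item[(1)] $X\equiv_{p^k}Y$ if and only if $b_G(X)\equiv b_G(Y)\pmod{p^k}$ for every $G$.
\item[(2)] If $X$ has $n$ vertices, then at most $(n+1)^{k-1}$ of the numbers $b_G(X)$ are nonzero modulo $p^k$.
\end{itemize}
\end{theorem}

We call this the \emph{Sylow expansion} of $X$. For $k=1$ a single term survives, and it is the reduced form. The exponent in part (2) is optimal, see Example~\ref{exa:tight}.

To prove the theorem we enlarge a $p$-group of automorphisms by a factor of $p$ at a time. At each step a regular orbit either merges with $p-1$ others, or acquires a stabilizer of order $p$ and moves to a subgraph of fixed points. This process branches. However, short tuples of vertices are divided among the branches in the same way as homomorphisms, and this bounds the number of branches that matter modulo $p^k$.

\begin{theorem}\label{the:fixed}
For every $m\ge2$, the problems $\HI_m$ and $\MGA m$ are equivalent under polynomial time Turing reductions. Up to this equivalence they depend only on the set of prime divisors of $m$. If $m=p$ is prime, they are also equivalent to $\Crit_p$ and to the problem of computing $X^{*p}$.
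\end{theorem}

Thus $\HI_m$ is at least as hard as $\GA$ and at most as hard as $\GI$. We do not determine whether it is equivalent to either of them. By Theorem~\ref{the:fixed}, this is the same as the corresponding question about $\MGA m$, which remains open.

The situation changes when the modulus is part of the input. Let $\HI$ be the problem of deciding $X\equiv_mY$ given $X,Y$ and $m$. We write $n$ for the larger number of vertices of $X$ and $Y$, and ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{the:input}
\begin{itemize}
\item[(1)] If $m$ is given in binary, $\HI$ is $\#P$-hard under polynomial time Turing reductions and belongs to $coRP^{\#P}$. Its restriction to powers of a fixed prime $p$ is $\#_pP$-hard.
\item[(2)] For $m=p^k$, $\HI$ is solvable in time $n^{O(k)}$ with an oracle for $\GI$. Assuming ETH, there is no prime $p$ and computable function $f$ for which it is solvable in time $f(k)n^{o(k)}$.
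\item[(3)] If $m$ is given in unary, $\HI$ is solvable in quasipolynomial time. Assuming ETH, it is not solvable in time $L^{o(\log L)}$, where $L$ is the length of the input.
\end{itemize}
\end{theorem}

The lower bounds combine two filters. The Cai--F\"urer--Immerman construction \cite{CFI92} removes the contribution of graphs $F$ that are too small. Its use as a filter for homomorphism counts is due to Roberson \cite{Roberson22} and Curticapean \cite{Curticapean24}. Replacing every vertex by $p$ twins removes, modulo $p^k$, the contribution of graphs $F$ that are too large. With a suitable $k$, exactly one graph $F$ is left.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. Reductions are polynomial time Turing reductions.

\subsection{Graphs, Homomorphisms and Embeddings}

Graphs are finite and simple, and the graph with no vertices is allowed. We write $|X|$ for the number of vertices of $X$, and $X+Y$ for the disjoint union. The union of $r$ copies of $X$ is $rX$.

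It is convenient to let every vertex carry a \emph{colour}, and to require that homomorphisms preserve colours. A graph is \emph{plain} if all its vertices have colour~1. For plain $X,Y$, only plain graphs $F$ matter in the definition of $\equiv_m$. The computational problems in the introduction concern plain graphs, and we show in Section~\ref{sec:colours} how to remove colours.

The set of homomorphisms from $F$ to $X$ is $\Hom(F,X)$. An \emph{embedding} is an isomorphism onto an induced subgraph, and $\emb(F,X)$ is the number of embeddings of $F$ into $X$. For a tuple $\ba$ of vertices, $(X,\ba)$ is the graph obtained by \emph{individualizing} $\ba$: the colour of every vertex is extended by the set of positions at which it occurs in $\ba$. Then $\Aut(X,\ba)$ is the stabilizer of $\ba$ in $\Aut(X)$.

The next lemma is the argument of Lov\'asz. Its modular form is used in \cite{FJ15,BK22}.

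\begin{lemma}\label{lem:mobius}
For every graph $G$, the function $\emb(G,\cdot)$ is a finite integer linear combination of functions $\hom(F,\cdot)$, and $\hom(G,\cdot)$ is a finite integer linear combination of functions $\emb(F,\cdot)$. Hence $X\equiv_mY$ if and only if $\emb(G,X)\equiv\emb(G,Y)\pmod m$ for all $G$.
\end{lemma}

\begin{proof}
A homomorphism $\vf:G\to X$ determines its kernel $\theta$ and a graph $G'$ on the classes of $\theta$, whose colours and edges are copied from the image of $\vf$. The natural map $G\to G'$ is a homomorphism. Conversely, for every pair $(\theta,G')$ with this property, the homomorphisms giving that pair correspond to the embeddings of $G'$ into $X$. Therefore
\[
\hom(G,X)=\emb(G,X)+\sum\emb(G',X),
\]
where the range of the sum does not depend on $X$. Every $G'$ in the sum has fewer vertices than $G$, or equally many vertices and more edges. The expression for $\emb(G,\cdot)$ follows by induction.
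\end{proof}

\begin{corollary}\label{cor:rigid}
Let $p$ be a prime dividing $m$, let $A$ be $p$-rigid, and let $|A|=|B|$. Then $A\equiv_mB$ if and only if $A\cong B$.
\end{corollary}

\begin{proof}
If $A\equiv_mB$, then $\emb(A,B)\equiv|\Aut(A)|\not\equiv0\pmod p$. An embedding of $A$ into $B$ is an isomorphism, as $|A|=|B|$. The converse is clear.
\end{proof}

\subsection{Groups of Automorphisms}

For $Q\le\Aut(G)$, let $G^Q$ be the subgraph induced by the vertices fixed by every element of $Q$. A group $W\le\Aut(G)$ acts on $\Hom(F,G)$ by composition, and we denote the number of its regular orbits by $r_{G,W}(F)$. Thus $e_G=r_{G,W}$ for a Sylow $p$-subgroup $W$. This does not depend on $W$, because Sylow $p$-subgroups are conjugate.

Let $\mu$ be the M\"obius function of the subgroup lattice of $W$ \cite{Hall36}. That is, $\mu(1)=1$, and $\sum_{Q\le H}\mu(Q)=0$ for every nontrivial $H\le W$. A homomorphism is fixed by $Q$ exactly when its image lies in $G^Q$. Summing over the subgroups of the stabilizer of each homomorphism, we obtain
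\begin{equation}\label{equ:hall}
|W|\,r_{G,W}(F)=\sum_{Q\le W}\mu(Q)\,\hom(F,G^Q).
\end{equation}

A \emph{base} of $W$ is a tuple of vertices with trivial stabilizer in $W$. A group of order $p^j$ has a base of length at most $j$. Indeed, fixing a vertex that is moved by the current stabilizer divides the order of that stabilizer by at least $p$.

We use two standard facts. A proper subgroup of a $p$-group is properly contained in its normalizer. Consequently, a $p$-subgroup of a finite group is Sylow if and only if it is Sylow in its normalizer. We also need the following algorithms.

\begin{theorem}[Kantor \cite{Kantor85}]\label{the:kantor}
Given generators of a permutation group and a prime $p$, generators of a Sylow $p$-subgroup can be found in polynomial time.
\end{theorem}

\begin{theorem}[Mathon \cite{Mathon79}, Babai \cite{Babai16}]\label{the:gi}
The number $|\Aut(X)|$ can be computed in polynomial time with an oracle for $\GI$, and $\GI$ is solvable in quasipolynomial time.
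\end{theorem}

\section{Sylow Expansions}\label{sec:expansion}

In this section we prove Theorem~\ref{the:expansion}. The prime $p$ is fixed throughout. We need two lemmas. The first says that the functions $e_G$ are independent modulo every power of $p$.

\begin{lemma}\label{lem:independent}
Let $c_G$ be integers indexed by isomorphism types of graphs, almost all zero. If $\sum_Gc_Ge_G(F)\equiv0\pmod{p^k}$ for every $F$, then $p^k$ divides every $c_G$.
\end{lemma}

\begin{proof}
The functions $e_G$ take integer values, so we may delete the terms whose coefficient is divisible by $p^k$. Suppose that some term remains, and choose a remaining $G$ with the most vertices. By Lemma~\ref{lem:mobius}, write $\emb(G,\cdot)=\sum_ia_i\hom(F_i,\cdot)$ with integers $a_i$.

Let $H$ be any remaining graph and $W$ a Sylow $p$-subgroup of $\Aut(H)$. By \eqref{equ:hall},
\[
\sum_ia_i\,e_H(F_i)=\frac1{|W|}\sum_{Q\le W}\mu(Q)\,\emb(G,H^Q).
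\]
We have $|H|\le|G|$, and $|H^Q|<|H|$ for $Q\ne1$. So the right hand side is zero unless $H\cong G$. In that case it equals $|\Aut(G)|/|W|$, which is coprime to $p$. Adding the assumed congruences for the graphs $F_i$ with coefficients $a_i$ now gives $c_G\equiv0\pmod{p^k}$, a contradiction.
\end{proof}

The second lemma describes what happens to regular orbits when the group grows. Let $W<P\le\Aut(G)$ be $p$-groups with $|P:W|=p$. A \emph{complement} is a subgroup $Q\le P$ of order $p$ with $Q\cap W=1$. For a complement $Q$ set $W_Q=W\cap N_P(Q)$. This group maps $G^Q$ to itself. We call $Q$ \emph{faithful} if $W_Q$ acts faithfully on $G^Q$, and then we regard $W_Q$ as a subgroup of $\Aut(G^Q)$.

\begin{lemma}\label{lem:split}
Let $\mathcal Q$ be a set of representatives of the $P$-conjugacy classes of faithful complements. Then
\[
r_{G,W}=p\cdot r_{G,P}+\sum_{Q\in\mathcal Q}r_{G^Q,W_Q}.
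\]
\end{lemma}

\begin{proof}
Fix $F$. A homomorphism $\vf:F\to G$ has trivial stabilizer in $W$ if and only if its stabilizer in $P$ is trivial or is a complement. Let $f_Q$ be the number of homomorphisms whose stabilizer in $P$ is exactly $Q$. Then
\begin{equation}\label{equ:split}
|W|\,r_{G,W}(F)=|P|\,r_{G,P}(F)+\sum_{Q\text{ a complement}}f_Q.
\end{equation}

We claim that the stabilizer of $\vf$ in $P$ is the complement $Q$ if and only if $\vf$ maps into $G^Q$ and has trivial stabilizer in $W_Q$. The forward implication is clear. For the converse, suppose that the stabilizer $H$ of $\vf$ properly contains $Q$. Then $N_H(Q)$ has order at least $p^2$. Since $W$ has index $p$ in $P$, the group $N_H(Q)\cap W$ is nontrivial. It lies in $W_Q$ and fixes $\vf$. This proves the claim.

Hence $f_Q=|W_Q|\,r_{G^Q,W_Q}(F)$ if $Q$ is faithful, and $f_Q=0$ otherwise. Conjugate complements have the same value of $f_Q$. As $P=QW$, we have $N_P(Q)=QW_Q$, so $Q$ has exactly $|W|/|W_Q|$ conjugates. Substituting in \eqref{equ:split} and dividing by $|W|$ gives the result.
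\end{proof}

We now define an \emph{expansion tree} of a graph $X$. Its nodes are triples $(G,W,w)$, where $G$ is an induced subgraph of $X$, $W\le\Aut(G)$ is a $p$-group, and the \emph{weight} $w$ is a power of $p$.
\begin{itemize}
\item The root is $(X,1,1)$.
\item If $W$ is a Sylow $p$-subgroup of $\Aut(G)$, then $(G,W,w)$ is a leaf.
\item Otherwise choose a $p$-group $P$ with $W<P\le\Aut(G)$ and $|P:W|=p$. The children of the node are $(G,P,pw)$ and the triples $(G^Q,W_Q,w)$ for $Q\in\mathcal Q$, with $\mathcal Q$ as in Lemma~\ref{lem:split}.
\end{itemize}
Each child has either a smaller graph, or the same graph and a larger group. So the tree is finite. By induction from the root, $|W|\le w$ at every node.

For a given $k\ge1$, call a node \emph{light} if its weight is less than $p^k$. The ancestors of a light node are light.

\begin{proposition}\label{pro:tree}
For every expansion tree of an $n$-vertex graph $X$,
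\begin{equation}\label{equ:leaves}
\hom(\cdot,X)=\sum_{(G,W,w)\text{ a leaf}}w\cdot e_G.
\end{equation}
The tree has at most $(n+1)^{k-1}$ light leaves and at most $(n+k)(n+1)^{k-1}$ light nodes.
\end{proposition}

\begin{proof}
Attach the function $w\cdot r_{G,W}$ to the node $(G,W,w)$. By Lemma~\ref{lem:split}, the function at an inner node is the sum of the functions at its children. The function at the root is $\hom(\cdot,X)$, and the function at a leaf is $w\cdot e_G$. This gives \eqref{equ:leaves}.

Let $\tau(G,W)$ be the number of regular orbits of $W$ on the tuples of vertices of $G$ of length less than $k$, including the empty tuple. A tuple of length $j$ is a homomorphism from exactly one edgeless coloured graph with vertex set $[j]$. So $\tau(G,W)$ is the sum of $r_{G,W}(F)$ over a fixed finite set of graphs $F$, namely the edgeless graphs on $[j]$, $0\le j<k$, that use only colours of $X$. Therefore the value $w\,\tau(G,W)$ at an inner node is also the sum of the values at its children. At the root this value is $\sum_{j<k}n^j\le(n+1)^{k-1}$.

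At a light node we have $|W|\le w\le p^{k-1}$. Thus $W$ has a base of length less than $k$, and $\tau(G,W)\ge1$. It follows that a set of light nodes, none of which is an ancestor of another, has at most $(n+1)^{k-1}$ members. This applies to the light leaves and to the light nodes at any one depth. Finally, along the path to a light node the graph shrinks at most $n$ times and the weight grows at most $k-1$ times. So light nodes occur at no more than $n+k$ depths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:expansion}]
Let $b_G(X)$ be the total weight of the leaves of an expansion tree of $X$ whose graph is isomorphic to $G$. These numbers are nonnegative and are supported on induced subgraphs of $X$. By \eqref{equ:leaves} they give the required expansion. Uniqueness follows by applying Lemma~\ref{lem:independent}, for every $k$, to the difference of two expansions.

In part (1), congruent coefficients clearly give congruent counts. The converse is Lemma~\ref{lem:independent} with $c_G=b_G(X)-b_G(Y)$. Only light leaves contribute to $b_G(X)$ modulo $p^k$, so part (2) follows from Proposition~\ref{pro:tree}.
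\end{proof}

For $k=1$ every light node has the trivial group. The light nodes then form a path that carries out the reduction of Faben and Jerrum, and its last graph is $X^{*p}$.

\begin{example}\label{exa:tight}
\rm (a) Let $p=2$. A Sylow $2$-subgroup of $\Aut(K_3)$ has order 2 and one fixed vertex. Hence $\hom(\cdot,K_3)=2e_{K_3}+e_{K_1}$. So $K_3\equiv_2K_1$, but $K_3\not\equiv_4K_1$.

(b) Let $X$ be edgeless, with $s$ colour classes of size $p$. For $S\subseteq[s]$ let $X_S$ be the union of the classes in $S$. A Sylow $p$-subgroup of $\Aut(X_S)$ rotates the classes independently. A homomorphism to $X_S$ has trivial stabilizer in it exactly when the image meets every class. Therefore
\[
\hom(\cdot,X)=\sum_{S\subseteq[s]}p^{|S|}e_{X_S},
\]
and $\sum_{j<k}\binom sj$ coefficients are nonzero modulo $p^k$. For fixed $p$ and $k$ this is $\Omega(|X|^{k-1})$. The construction of Lemma~\ref{lem:colours} below turns this into a plain example with $O(|X|)$ vertices. Applying that construction with one frame to every node of an expansion tree gives an expansion tree again.
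\end{example}

\section{Oracles and Gadgets}\label{sec:tools}

This section collects the constructions used in the reductions. We first remove colours. Then we show how to build an expansion tree using only tests for $p$-rigidity. Finally, we recall the twisted graphs that are needed for the lower bounds.

\subsection{Removing Colours}\label{sec:colours}

Consider graphs with at most $n$ vertices and with colours in $[c]$, and let $N=\max\{n+5,c,7\}$. Let $T$ be a tree on $[N]$ formed by three paths of lengths $1$, $2$ and $N-4$ that start at a common vertex. The \emph{frame} $R$ is the complement of $T$. It has no nontrivial automorphism, and its minimum degree is $N-4$. It is connected and contains a triangle.

The plain graph $\wh X$ is obtained from $X+R$ by joining every vertex of $X$ of colour $i$ to the vertex $i$ of $R$, and then forgetting the colours. It is connected and contains a triangle.

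\begin{lemma}\label{lem:colours}
Let $X,Y$ have at most $n$ vertices and colours in $[c]$. Then the following hold.
\begin{itemize}
\item[(1)] The embeddings of $\wh Y$ into $\wh X$ are exactly the embeddings of $Y$ into $X$, extended by the identity on $R$. In particular, $\Aut(\wh X)\cong\Aut(X)$, and $\wh X\cong\wh Y$ if and only if $X\cong Y$.
\item[(2)] $\wh X\equiv_m\wh Y$ if and only if $X\equiv_mY$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A vertex of $X$ has degree at most $n<N-4$ in $\wh X$. So an embedding of $\wh Y$ maps the frame onto the frame, and it is the identity there. It then maps $Y$ into $X$, and adjacency to the frame forces it to preserve colours. The converse is clear.

(2) Suppose that $\wh X\equiv_m\wh Y$. If $G$ has at most $n$ vertices and colours in $[c]$, then part (1) and Lemma~\ref{lem:mobius} give $\emb(G,X)\equiv\emb(G,Y)\pmod m$. For every other $G$ both numbers are zero. Thus $X\equiv_mY$.

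For the converse, take a plain graph $F$. Classify the homomorphisms $F\to\wh X$ by three pieces of data: the set $U$ of vertices mapped to the frame, the restriction $\psi:U\to R$, and the colouring $\chi$ of $F-U$ by the original colours of the images. Such a triple can occur only if $\psi$ is a homomorphism and $\psi(u)=\chi(v)$ for every edge $uv$ with $u\in U$, $v\notin U$. These conditions do not involve $X$. When they hold, the triple occurs $\hom((F-U,\chi),X)$ times. Hence $X\equiv_mY$ implies $\hom(F,\wh X)\equiv\hom(F,\wh Y)\pmod m$.
\end{proof}

After renumbering the colours that occur, this construction takes polynomial time. From now on we apply oracles and state reductions for coloured graphs.

\subsection{Computing with a Test for $p$-Rigidity}

In this subsection all algorithms have an oracle for $\MGA p$. By Cauchy's theorem, this oracle tests $p$-rigidity. The first lemma uses standard self-reductions, as in \cite{Mathon79,ABL00}.

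\begin{lemma}\label{lem:oracle}
The following tasks can be performed in time polynomial in $p$ and the sizes of the graphs, with the additional factor indicated in part {\rm(2)}.
\begin{itemize}
\item[(1)] Given a $p$-rigid graph $A$ and a graph $B$, find an isomorphism from $A$ to $B$ or decide that there is none.
\item[(2)] Given $A$, $B$ and a tuple $\ba$ such that $(A,\ba)$ is $p$-rigid, compute generators of $\Aut(A)$ and decide whether $A\cong B$. The additional factor is the number of tuples in $A$ and in $B$ that are coloured like $\ba$.
\item[(3)] Given a graph $A$ that is not $p$-rigid, find an automorphism of order $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $B$ is not $p$-rigid, there is no isomorphism. Otherwise, make $A$ and $B$ connected by adding to each a vertex of a new colour adjacent to all other vertices. The automorphism group of $(p-1)A+B$ has order $p!\,|\Aut(A)|^p$ if $A\cong B$. If not, it has order $(p-1)!\,|\Aut(A)|^{p-1}|\Aut(B)|$, which is coprime to $p$. So one more query decides isomorphism. To find an isomorphism, individualize the vertices of $A$ one by one and try all possible images of each. This is allowed because individualization preserves $p$-rigidity.

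(2) Apply part (1) to $(A,\ba)$ and $(B,\bb)$ for every tuple $\bb$ coloured like $\ba$. This decides whether $A\cong B$. With $B=A$, it finds representatives of the cosets of $\Aut(A,\ba)$ in $\Aut(A)$. Now let $v_1,v_2,\dots$ be the vertices of $A$. For every $i$ and every vertex $u$, apply part (1) to $(A,\ba,v_1,\dots,v_i)$ and $(A,\ba,v_1,\dots,v_{i-1},u)$. The isomorphisms found in this way generate $\Aut(A,\ba)$.

(3) Individualize new vertices for as long as this can be done without making the graph $p$-rigid. The resulting graph $A'$ is not $p$-rigid, so some vertex $v$ has not been individualized. Then $(A',v)$ is $p$-rigid. Compute $\Aut(A')$ by part (2), find a Sylow $p$-subgroup by Theorem~\ref{the:kantor}, and take a suitable power of a nontrivial generator.
\end{proof}

The graphs in an expansion tree need not be $p$-rigid, and individualizing a base of a Sylow $p$-subgroup need not make them so. We get around this by passing to the normalizer of the subgroup.

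\begin{lemma}\label{lem:grow}
For graphs with at most $n$ vertices and $p$-groups of order less than $p^k$, given by lists of elements, the following can be done in time $(n+p)^{O(k)}$. All queries have size polynomial in $n$ and $p^k$.
\begin{itemize}
\item[(1)] Given $W\le\Aut(G)$, find a $p$-group $P$ with $W<P\le\Aut(G)$ and $|P:W|=p$, or decide that $W$ is Sylow.
\item[(2)] Given Sylow $p$-subgroups $W\le\Aut(G)$ and $W'\le\Aut(G')$, decide whether $G\cong G'$.
\end{itemize}
\end{lemma}

\begin{proof}
Construct a graph $G_W$ from $G$, using three new colours. For each $\pi\in W$ add a vertex $z_\pi$ of the first colour. For each $\pi\in W$ and each vertex $v$ of $G$, add vertices $x_{\pi,v}$ and $y_{\pi,v}$ of the second and third colours, and the edges
\[
z_\pi x_{\pi,v},\qquad v\,x_{\pi,v},\qquad x_{\pi,v}\,y_{\pi,v},\qquad y_{\pi,v}\,\pi(v).
\]
The gadget attached to $z_\pi$ records the permutation $\pi$. Restriction is therefore a bijection from the isomorphisms $G_W\to G'_{W'}$ to the isomorphisms $g:G\to G'$ with $gWg^{-1}=W'$. In particular, $\Aut(G_W)$ is the normalizer $M$ of $W$ in $\Aut(G)$. Find a base $\ba$ of $W$ of length less than $k$. At most $n^{k-1}$ tuples of $G_W$ are coloured like $\ba$.

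(1) Suppose that $(G_W,\ba)$ is not $p$-rigid. Then Lemma~\ref{lem:oracle}(3) gives an element $\sigma\in M$ of order $p$ that fixes $\ba$. As $\ba$ is a base, $\sigma\notin W$, and we take $P=W\langle\sigma\rangle$.

Otherwise, compute $M$ by Lemma~\ref{lem:oracle}(2), and a Sylow $p$-subgroup $S$ of $M$ by Theorem~\ref{the:kantor}. Since $W$ is normal in $M$, it is contained in $S$. If $S=W$, then $W$ is Sylow in $\Aut(G)$. If not, take a generator of $S$ outside $W$. Repeatedly raising it to the power $p$ gives $\sigma\notin W$ with $\sigma^p\in W$, and again we take $P=W\langle\sigma\rangle$.

(2) By the conjugacy of Sylow subgroups, $G\cong G'$ if and only if $G_W\cong G'_{W'}$. The group $W$ is a normal Sylow $p$-subgroup of $M$, so it contains every element of $M$ of order $p$. Hence $(G_W,\ba)$ is $p$-rigid, and Lemma~\ref{lem:oracle}(2) applies.
\end{proof}

\subsection{Twisted Graphs}

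We use the version of the Cai--F\"urer--Immerman construction over $\zZ_q$ from \cite{LPS24}. Let $B$ be a connected graph with $t\ge2$ vertices, in which every vertex is its own colour. Let $E(u)$ be the set of edges of $B$ at $u$.

For $U:V(B)\to\zZ_q$, the graph $C_U$ has as vertices the pairs $(u,S)$, where $S:E(u)\to\zZ_q$ and $\sum_{\varepsilon\in E(u)}S(\varepsilon)=U(u)$. The vertex $(u,S)$ has colour $u$. It is adjacent to $(v,S')$ if $uv$ is an edge of $B$ and $S(uv)+S'(uv)=0$.

For an edge $uv$, add $1$ to $S(uv)$ at all vertices of colour $u$, and subtract $1$ from it at all vertices of colour $v$. This is an isomorphism that moves one unit of $U$ from $v$ to $u$. As $B$ is connected, the isomorphism type of $C_U$ depends only on $\sum_uU(u)$. Let $C_0$ and $C_1$ be the graphs with sums $0$ and $1$, and set
\[
\delta(F)=\hom(F,C_0)-\hom(F,C_1).
\]
The following facts are known \cite{Roberson22,Curticapean24,LPS24}. We include the short proof.

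\begin{lemma}\label{lem:cfi}
We have $\delta(B)=q^{|E(B)|-t+1}$. If $|F|\le t$ and $F\not\cong B$, then $\delta(F)=0$.
\end{lemma}

\begin{proof}
Take $U=0$ for $C_0$. The homomorphisms from $B$ to $C_0$ are the $\zZ_q$-flows of $B$, and there are $q^{|E(B)|-t+1}$ of them. There is no homomorphism from $B$ to $C_1$, since adding the conditions at all vertices would give $0=1$.

Now suppose that $\delta(F)\ne0$. Then $F$ maps to $C_0$ or to $C_1$. So its colours are vertices of $B$, and each of its edges joins colours that are adjacent in $B$.

Assume that for some edge $uv$ of $B$, no edge of $F$ joins the colours $u$ and $v$. Represent $C_1$ by the function $U$ that is $1$ at $u$ and $0$ elsewhere. Adding $1$ to $S(uv)$ at the vertices of colour $u$ is a bijection from $C_0$ to $C_1$. It preserves colours, and it preserves adjacency and non-adjacency except between the colours $u$ and $v$. This gives $\delta(F)=0$, a contradiction.

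Thus every edge of $B$, and hence every colour, is represented in $F$. If $|F|\le t$, this forces $F\cong B$.
\end{proof}

\section{Complexity Classification: Fixed Modulus}

We begin with the algorithm.

\begin{proposition}\label{pro:algorithm}
Given graphs $X,Y$ with at most $n$ vertices, a prime $p$ and $k\ge1$, one can decide whether $X\equiv_{p^k}Y$ in time $(n+p)^{O(k)}$ with an oracle for $\MGA p$. All queries have size polynomial in $n$ and $p^k$.
\end{proposition}

\begin{proof}
We construct the light nodes of expansion trees of $X$ and $Y$. At a light node $(G,W,w)$ we have $|W|<p^k$, so Lemma~\ref{lem:grow}(1) either recognizes a leaf or supplies a group $P$. This group has at most $p^k$ elements, and the children of the node can be found by listing them. By Proposition~\ref{pro:tree}, there are at most $(n+k)(n+1)^{k-1}$ light nodes in each tree.

Next, sort the graphs at the light leaves of both trees into isomorphism classes by Lemma~\ref{lem:grow}(2). Adding the weights in each class gives $b_G(X)$ and $b_G(Y)$ modulo $p^k$. It remains to compare these numbers, by Theorem~\ref{the:expansion}(1).
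\end{proof}

For the reverse reductions we use an intermediate problem. A \emph{restricted isomorphism test} receives graphs $A,B$, with the promise that $|A|=|B|$ and $A$ is $p$-rigid, and decides whether $A\cong B$.

\begin{lemma}\label{lem:restricted}
The problem $\MGA p$ is solvable in polynomial time using restricted isomorphism tests.
\end{lemma}

\begin{proof}
Let $X$ have vertices $v_1,\dots,v_n$, and set $X_i=(X,v_1,\dots,v_i)$. The graph $X_n$ is $p$-rigid. Suppose we know that $X_i$ is $p$-rigid, where $i\ge1$. Compare it with $(X,v_1,\dots,v_{i-1},u)$ for every vertex $u$. These tests satisfy the promise, and they determine the orbit $O$ of $v_i$ under $\Aut(X_{i-1})$. We have
\[
|\Aut(X_{i-1})|=|O|\cdot|\Aut(X_i)|.
\]
If $p$ divides $|O|$, then it divides $|\Aut(X)|$, and we stop. Otherwise $X_{i-1}$ is $p$-rigid, and we continue with $i-1$. If we reach $X_0=X$, then $X$ is $p$-rigid.
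\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:fixed}]
We show that each of $\HI_m$ and $\MGA m$ is equivalent to having oracles for $\MGA p$ for all primes $p$ dividing $m$. This proves the first two statements.

\smallskip
{\sc The problem $\HI_m$.}
The relation $X\equiv_mY$ holds if and only if $X\equiv_{p^k}Y$ for every prime power $p^k$ in the factorization of $m$. Proposition~\ref{pro:algorithm} decides each of these in polynomial time. Conversely, by Corollary~\ref{cor:rigid} an oracle for $\HI_m$ performs restricted isomorphism tests for any $p$ dividing $m$. By Lemma~\ref{lem:restricted}, it solves $\MGA p$.

\smallskip
{\sc The problem $\MGA m$.}
To decide whether $p^k$ divides $|\Aut(X)|$, start with the trivial group and apply Lemma~\ref{lem:grow}(1) at most $k$ times. Conversely, let $Z$ be a cycle of length $3m/p$, coloured periodically with three colours that do not occur in $X$. Then $|\Aut(X+Z)|=(m/p)\,|\Aut(X)|$. This is divisible by $m$ exactly when $p$ divides $|\Aut(X)|$.

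\smallskip
{\sc Reduced forms and $\Crit_p$.}
With an oracle for $\MGA p$ we can compute $X^{*p}$ by repeated use of Lemma~\ref{lem:oracle}(3). Given $H^{*p}$, the criterion is checked directly. It remains to perform a restricted isomorphism test on $A,B$ with an oracle for $\Crit_p$.

Construct $\wh A$ and $\wh B$ with the same frame. They are connected and have equally many vertices. Also, $\wh A$ is $p$-rigid and contains a triangle. Set $H=(p-1)\wh A+\wh B$.

If $A\cong B$, then permuting the $p$ components of $H$ cyclically gives an automorphism of order $p$ without fixed points. So $H^{*p}$ is empty, and the criterion holds.

Suppose that $A\not\cong B$. Reducing only the component $\wh B$ turns $H$ into
\[
H'=(p-1)\wh A+\wh B^{*p}.
\]
No component of $\wh B^{*p}$ is isomorphic to $\wh A$, because a component with that many vertices would be $\wh B$ itself. Hence $\Aut(H')$ is the direct product of the automorphism groups of $(p-1)\wh A$ and $\wh B^{*p}$. Both have order coprime to $p$, so $H'\cong H^{*p}$. This graph contains a triangle, and the criterion fails.
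\end{proof}

\section{Complexity Classification: Modulus in the Input}

Before proving Theorem~\ref{the:input} we give the two reductions on which its lower bounds rest.

Let $p$ be a prime. Set $q=3$ if $p=2$, and $q=2$ otherwise. Let $B$, $t$, $C_0$, $C_1$ and $\delta$ be as in Lemma~\ref{lem:cfi}, so that $\delta(B)$ is coprime to $p$.

The product $G\times C$ of coloured graphs has as vertices the pairs of vertices of equal colour, and each pair receives that colour. Two pairs are adjacent if they are adjacent in both coordinates. The graph $X^{(p)}$ is obtained by replacing every vertex of $X$ with $p$ pairwise non-adjacent copies, and every edge with a complete bipartite graph. Then
\[
\hom(F,G\times C)=\hom(F,G)\,\hom(F,C),\qquad
\hom(F,X^{(p)})=p^{|F|}\,\hom(F,X).
\]

\begin{lemma}\label{lem:count}
Let $G,G'$ be graphs whose colours are vertices of $B$, and let
\[
X=(G\times C_0+G'\times C_1)^{(p)},\qquad Y=(G\times C_1+G'\times C_0)^{(p)}.
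\]
Then $X\equiv_{p^{t+1}}Y$ if and only if $\hom(B,G)\equiv\hom(B,G')\pmod p$.
\end{lemma}

\begin{proof}
Homomorphism counts are multiplicative over the components of $F$, so it suffices to consider connected nonempty $F$. For such $F$,
\[
\hom(F,X)-\hom(F,Y)=p^{|F|}\,\delta(F)\,\bigl(\hom(F,G)-\hom(F,G')\bigr).
\]
If $|F|>t$, this is divisible by $p^{t+1}$. If $|F|\le t$ and $F\not\cong B$, it is zero by Lemma~\ref{lem:cfi}. For $F=B$, it is divisible by $p^{t+1}$ exactly when the last factor is divisible by $p$.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $p$ be fixed and $t\ge2$. Given a graph $G$ whose vertices are partitioned into $t$ independent sets, one can construct in time $2^{O(t)}|G|^{O(1)}$ graphs $X_0,X_1$ with $2^{O(t)}|G|$ vertices and the following property: $X_0\not\equiv_{p^{t+1}}X_1$ if and only if $G$ has a clique of size $t$.
\end{lemma}

\begin{proof}
Take $B=K_t$, and colour $G$ by its parts. The graphs $C_0$ and $C_1$ have $q^{t-2}$ vertices of each colour. Let $X_i$ be $(G\times C_i)^{(p)}$, recoloured so that the colour of every vertex is its coordinate in $G$.

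A graph $F$ has no homomorphism to $X_0$ or $X_1$ unless its colouring is a homomorphism from $F$ to the underlying graph of $G$. Suppose that it is. Let $F^\circ$ be obtained from $F$ by replacing each colour with the part of $G$ that contains it. Then
\[
\hom(F,X_0)-\hom(F,X_1)=p^{|F|}\,\delta(F^\circ).
\]
By Lemma~\ref{lem:cfi}, this is nonzero modulo $p^{t+1}$ exactly when $F^\circ\cong B$. Such an $F$ exists if and only if $G$ has a clique of size $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:input}]
By Lemma~\ref{lem:colours}, the lower bounds may use coloured graphs.

\smallskip
{\sc Part (1), lower bound.}
Counting the satisfying assignments of a 3-CNF formula $\Phi$ is $\#P$-complete under parsimonious reductions \cite{Valiant79}. Hence counting them modulo $p$ is $\#_pP$-complete. By treating components separately, we may assume that the incidence graph of $\Phi$ is connected and has an edge.

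Let $B$ have a vertex for every clause and a vertex for every occurrence of a variable in a clause. Join every occurrence to its clause, and join the occurrences of each variable in a path. Then $B$ is connected and has maximum degree at most 3, so $C_0$ and $C_1$ have linear size.

Define $G$ as follows. The vertices whose colour is a clause are the satisfying assignments of that clause. The vertices whose colour is an occurrence are the two truth values. Two vertices are adjacent if their colours are adjacent in $B$ and they agree on their common variable. Then $\hom(B,G)$ is the number of satisfying assignments of $\Phi$, which is at most $2^t$.

Since $B$ is connected, $\hom(B,rB)=r$. Applying Lemma~\ref{lem:count} with $G'=rB$ for $r=0,\dots,p-1$ determines $\hom(B,G)$ modulo $p$. The queries have modulus $p^{t+1}$ and size polynomial in $t$ and $p$. This proves $\#_pP$-hardness. The first $t+1$ primes are bounded by a polynomial in $t$, and their product exceeds $2^t$. Using all of them, we recover $\hom(B,G)$ by the Chinese Remainder Theorem. This proves $\#P$-hardness.

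\smallskip
{\sc Part (1), upper bound.}
Let $X,Y$ be plain. For $s\in[n]$, consider the polynomial
\[
P_{X,s}=\sum_{\substack{\vf:[s]\to V(X)\\ \text{injective}}}\ \ \prod_{\substack{i<j\\ \vf(i)\vf(j)\in E(X)}}y_{ij}.
\]
For a graph $F$ on $[s]$, the coefficient of $\prod_{ij\in E(F)}y_{ij}$ is $\emb(F,X)$. By Lemma~\ref{lem:mobius}, $X\equiv_mY$ if and only if $P_{X,s}-P_{Y,s}$ vanishes modulo $m$ for every $s$.

Choose independent uniform weights $w_{ij}\in[s^2]$ and substitute $y_{ij}=z^{w_{ij}}$. Suppose that some monomial has a coefficient that is nonzero modulo $m$. By the Isolation Lemma \cite{MVV87}, with probability at least $1/2$ exactly one such monomial has minimum weight. In that case the resulting polynomial in $z$ is nonzero modulo $m$. Its degree is at most $s^4$, and each of its coefficients is a difference of two $\#P$ functions. We compute all the coefficients with the oracle, for every $s$, and accept if they are all divisible by $m$. Indistinguishable pairs are always accepted, and other pairs are rejected with probability at least $1/2$.

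\smallskip
{\sc Part (2).}
If $p>n$, both graphs are $p$-rigid. By the theorem of Faben and Jerrum, $X\equiv_{p^k}Y$ is then equivalent to $X\cong Y$. If $p\le n$, use Proposition~\ref{pro:algorithm} and answer its queries by Theorem~\ref{the:gi}.

Under ETH, the existence of a clique of size $t$ in a graph $G$ cannot be decided in time $f(t)|G|^{o(t)}$ for any computable $f$ \cite{CHKX06}. The same holds for graphs partitioned into $t$ independent sets. To see this, take $t$ copies of the vertex set, and join vertices in different copies when the original vertices are adjacent. The lower bound now follows from Lemma~\ref{lem:clique} with $k=t+1$.

\smallskip
{\sc Part (3).}
Factor $m$ by trial division. Every prime power $p^k$ dividing $m$ has $k\le\log_2L$. So the algorithm of part (2) runs in time $L^{O(\log L)}$, and its queries to $\GI$ have size polynomial in $L$. By Theorem~\ref{the:gi}, the total time is quasipolynomial.

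Under ETH, 3-colourability of graphs with $s$ vertices cannot be decided in time $2^{o(s)}$ \cite{IPZ01}. Given such a graph, split its vertices into $t=\lceil\sqrt s\,\rceil$ groups of size at most $t$. Let $G$ have a vertex for every proper 3-colouring of every group. Join colourings of different groups when their union is proper. Then $G$ has $2^{O(\sqrt s)}$ vertices, and it has a clique of size $t$ exactly when the given graph is 3-colourable.

Lemma~\ref{lem:clique} with $p=2$ produces an instance with $m=2^{t+1}$ and $L=2^{O(\sqrt s)}$. An algorithm running in time $L^{o(\log L)}$ would therefore decide 3-colourability in time $2^{o(s)}$.
\end{proof}

\begin{remark}\rm
Two recent preprints give algorithms for $\GI$ with running times $n^{O(\log n)}$ \cite{HJ26} and $n^{o(\log n)}$ \cite{GI26}. None of the proofs above depends on them. With the first, the algorithm in Theorem~\ref{the:input}(3) runs in time $L^{O(\log L)}$, which matches the lower bound. With the second, ETH excludes a polynomial time reduction from $\HI$ to $\GI$ even when $m$ is given in unary.
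\end{remark}

\end{document}
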